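\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs,tabularx}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Rhat}{\widehat R}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{An Elementary Proof of the Log Determinant Limit Theorem\\
for Gaussian Sample Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhao's central limit theorem for the log determinant
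of a Gaussian Pearson correlation matrix. The theorem is proved in full: the
dimension diverges, the degrees of freedom are at least the dimension, and the
population correlation matrix is any positive definite one. In the population
principal component basis, the statistic is a null log determinant plus an
independent weighted sum of chi square variables plus a remainder. The
Cauchy--Schwarz inequality controls the remainder, and one application of
Taylor's formula to a real cumulant generating function handles the other two
terms. The argument uses no Wiener chaos, matrix gamma integral, or complex
logarithm. It needs no separate null limit theorem and does not distinguish
between aspect ratios.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider \(n\) independent Gaussian observations in \(\mathbb R^p\), with
population correlation matrix \(R\) and Pearson sample correlation matrix
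\(\Rhat\), and set \(m=n-1\). Up to a constant factor, \(\log|\Rhat|\) is the
log likelihood ratio for testing that the \(p\) variables are independent.
Since \(\Rhat\) is the Gram matrix of \(p\) unit vectors in \(\mathbb R^m\),
it is also twice a log volume. These vectors are independent when \(R=I_p\)
and dependent otherwise.

For nonidentity \(R\), \citet{Jiang2019} proved asymptotic normality of
\(\log|\Rhat|\) under conditions that include
\(\lambda_{\min}(R)>1/2\). \citet{ParolyaEtAl2024} allowed non-Gaussian data
when \(p\) and \(n\) are proportional and the spectrum of \(R\) stays away
from zero and infinity. In the Gaussian case, \citet{Zhao2026a} showed that
\(p\to\infty\), \(m\ge p\), and positive definiteness of \(R\) are enough.
His proof combines a Wiener chaos expansion, a complex Wishart transform, and
a separate limit theorem for \(R=I_p\). The sequel \citep{Zhao2026b} obtains
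Berry--Esseen bounds and, for general \(R\), keeps both the chaos
decomposition and the Wishart transform. This paper proves the same central
limit theorem, stated below as Theorem~\ref{thm:main}, without these three
tools.

\subsection{What is new in the proof}

The main step is a change of basis. Let \(\lambda_1,\ldots,\lambda_p\) be the
eigenvalues of \(R\). The standardized scores of the data on the population
principal components form independent standard Gaussian vectors
\(z_1,\ldots,z_p\in\mathbb R^m\). If \(\Rhat_0\) is the Gram matrix of their
directions, then
\[
\log|\Rhat|-\log|R|
=\log|\Rhat_0|-\frac1m\sum_{j=1}^p(\lambda_j-1)\|z_j\|^2+\text{remainder}.
\]
The first term on the right involves only the directions of the \(z_j\), and
the second only their lengths. They are therefore exactly independent, and the
moment generating function of their sum is a product of scalar factors.

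Two further observations shorten the estimates. First, a crude covariance
inequality, proved by averaging independent copies, is enough to make the
remainder negligible. Second, the second derivative of the cumulant generating
function of the leading term is a sum of nonnegative terms, each nearly
constant on the relevant scale. Comparing them term by term treats the null
and nonnull fluctuations together, for all \(m\ge p\) at once.

Several ingredients are borrowed. From \citet{Zhao2026a} we take the idea of
linearizing the logarithms of the sample variances, the one coordinate
variance bound \eqref{eq:var-f}, and the first inequality in
\eqref{eq:v-lower}. Both bounds are proved again here. The Gram--Schmidt
factorization goes back to \citet{Bartlett1933}, and the independence of a
null sample correlation matrix from the sample variances is classical
\citep{Muirhead1982}. Lemma~\ref{lem:covariance} is a weak form of the
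inequality of \citet{Gebelein1941}. Its proof is in the spirit of the work of
\citet{DemboKaganShepp2001} on partial sums, and we claim no novelty for it.

\subsection{Contributions}

\begin{enumerate}
\item An exact decomposition of \(\log|\Rhat|\) whose leading term has
independent null and nonnull parts (Lemma~\ref{lem:decomposition}).
\item A bound on the remainder that needs no orthogonal expansion
(Lemma~\ref{lem:remainder}).
\item A two sided bound on the cumulant generating function of the
standardized leading term that depends on \((m,p,R)\) only through \(p\)
(Lemma~\ref{lem:leading}).
\end{enumerate}

\section{Related results and the hard edge}
\label{sec:history}

\subsection{Null limit theory}

The case \(R=I_p\) is well understood. \citet{JiangYang2013} and
\citet{JiangQi2015} proved central limit theorems from real moment generating
functions, as we do, using asymptotic expansions of gamma functions.
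\citet{Rouault2007} included the square case \(m=p\), and
\citet{RoweDay2019} gave the exact mean and variance.
\citet{HeinyJohnstonProchno2022} proved a Berry--Esseen bound covering all
aspect ratios, and \citet{Zhao2026b} found the sharp constant. None of these
results is used below.

The hard edge is the range in which \(m-p\) is small relative to \(p\). It
enters our argument through a pole of the null moment generating function at
\(-(m-p+1)/2\). All we need is that this pole moves to infinity when the
statistic is standardized. The second inequality of Lemma~\ref{lem:scale}
shows this for every \(m\ge p\).

\subsection{Comparison of the two proofs}

Table~\ref{tab:comparison} matches each step of the original proof with its
replacement.

\begin{table}[htbp]
\centering
\small
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.2\textwidth}YY@{}}
\toprule
Step & \citet{Zhao2026a} & This paper\\
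\midrule
Remainder
& Hermite expansion, second chaos projection, and Mehler's identity
& Cauchy--Schwarz inequality\\
\addlinespace
Effect of \(R\) on the leading term
& Complex matrix gamma integral, branch verification, and matrix logarithm
series
& Independence of lengths and directions\\
\addlinespace
Null fluctuations
& Separate limit theorem, with Lyapunov's condition checked in three regimes
& No separate step\\
\addlinespace
Conclusion
& Ratio of characteristic functions along subsequences
& Taylor's formula for one real function\\
\bottomrule
\end{tabularx}
\caption{The tools used in the two proofs of Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

\section{Model, notation, and main results}
\label{sec:main-results}

The observations \(x_1,\ldots,x_n\) are independent with law
\(N_p(\mu,\Sigma)\), and \(R=(r_{ij})\) is the correlation matrix of
\(\Sigma\). With \(\bar x\) the sample mean, put
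\[
S=\sum_{k=1}^n(x_k-\bar x)(x_k-\bar x)^\top,
\qquad
\Rhat=\diag(S)^{-1/2}S\diag(S)^{-1/2}.
\]
Vertical bars around a matrix denote its determinant. Throughout, \(R\) is
positive definite, \(m=n-1\ge p\ge2\), and \(d=m-p+1\ge1\). Because \(R\) has
unit diagonal, its eigenvalues \(\lambda_1,\ldots,\lambda_p\) satisfy
\begin{equation}
\sum_{j=1}^p(\lambda_j-1)=0,
\qquad
a:=\tr\bigl((R-I_p)^2\bigr)=\sum_{j=1}^p(\lambda_j-1)^2=\sum_{i\ne j}r_{ij}^2.
\label{eq:a}
\end{equation}
In terms of \(\psi=\Gamma'/\Gamma\) and \(\psi_1=\psi'\), define
\[
b_{m,p}=\sum_{k=d}^{m-1}
\left\{\psi\left(\frac k2\right)-\psi\left(\frac m2\right)\right\},
\qquad
v_{m,p}=\sum_{k=d}^{m-1}
\left\{\psi_1\left(\frac k2\right)-\psi_1\left(\frac m2\right)\right\}.
\]
These are the constants of \citet{Zhao2026a}, reindexed by \(k=m-j+1\).
Finally, let
\[
T=\log|\Rhat|-\log|R|-b_{m,p},
\qquad
s^2=v_{m,p}+\frac{2a}m .
\]

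\begin{theorem}[Log determinant CLT; \citealp{Zhao2026a}]
\label{thm:main}
Let \(p=p_n\to\infty\) with \(m=n-1\ge p\), and let \(R=R_n\) be arbitrary
positive definite \(p\times p\) correlation matrices. Then
\[
\frac Ts
=\frac{\log|\Rhat|-\log|R|-b_{m,p}}
{\left\{v_{m,p}+\dfrac2m\tr\bigl((R-I_p)^2\bigr)\right\}^{1/2}}
\ \Rightarrow\ N(0,1).
\]
\end{theorem}

The proof also recovers Zhao's observation that the statistic may be
standardized by its exact moments.

\begin{corollary}[Exact normalization]
\label{cor:moments}
We have \(\E(T)=0\) and \(|\sqrt{\Var(T)}/s-1|\le7p^{-1/4}\). Hence
Theorem~\ref{thm:main} remains true with \(\sqrt{\Var(T)}\) in place of \(s\).
\end{corollary}

\section{A reminder on chi square and Gaussian variables}
\label{sec:reminder}

Integration against the chi square density gives
\begin{equation}
\E\bigl((\chi_k^2)^t\bigr)=2^t\,\frac{\Gamma(k/2+t)}{\Gamma(k/2)}
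\quad(t>-k/2),
\qquad
\E\bigl(e^{-u\chi_k^2}\bigr)=(1+2u)^{-k/2}
\quad(u>-1/2).
\label{eq:chi}
\end{equation}
For \(x>0\) we use the trigamma series
\citep[Eq.~(5.15.1)]{OlverEtAl2010} and its derivative, each compared with an
integral:
\begin{equation}
\psi_1(x)=\sum_{\ell=0}^\infty\frac1{(x+\ell)^2}\le\frac1{x^2}+\frac1x,
\qquad
w(x):=-\psi_1'(x)=\sum_{\ell=0}^\infty\frac2{(x+\ell)^3}\ge\frac1{x^2}.
\label{eq:trigamma}
\end{equation}
Besides Slutsky's theorem, the only limit theorem we quote is the continuity
theorem of \citet{Curtiss1942}: if \(\E(e^{tY_n})\to e^{t^2/2}\) for every
\(t\) in an open interval containing zero, then \(Y_n\Rightarrow N(0,1)\).

\begin{lemma}[Covariance inequality]
\label{lem:covariance}
Let \(g,g'\sim N_m(0,I_m)\) be jointly Gaussian with \(\Cov(g,g')=rI_m\). If
\(f\) is a real function with \(\sigma^2=\Var(f(g))<\infty\), then
\[
|\Cov(f(g),f(g'))|\le\sqrt2\,|r|\,\sigma^2.
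\]
\end{lemma}

\begin{proof}
For \(r=0\) the vectors are independent. Otherwise let
\(k=\lfloor r^{-2}\rfloor\), so that \(k\ge r^{-2}/2\). Take independent
\(y_0,\ldots,y_k\sim N_m(0,I_m)\) and set
\[
y=r(y_1+\cdots+y_k)+\sqrt{1-kr^2}\,y_0.
\]
Each of the pairs \((y,y_1),\ldots,(y,y_k)\) has the law of \((g,g')\). By the
Cauchy--Schwarz inequality,
\[
k\,|\Cov(f(g),f(g'))|
=\Bigl|\Cov\Bigl(f(y),\sum_{\ell=1}^kf(y_\ell)\Bigr)\Bigr|
\le\sigma\cdot\sqrt k\,\sigma.
\]
Now divide by \(k\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Principal component representation}

Shifting and rescaling the variables does not change \(\Rhat\), so we may take
\(\mu=0\) and \(\Sigma=R\). Let \(X=(x_1,\ldots,x_n)^\top\), and let the
columns of the \(n\times m\) matrix \(H\) be an orthonormal basis of the
vectors orthogonal to \((1,\ldots,1)^\top\). Then \(G=H^\top X\) has
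independent \(N_p(0,R)\) rows, and \(S=G^\top G\). The columns
\(g_1,\ldots,g_p\) of \(G\) are thus jointly Gaussian, with
\(g_i\sim N_m(0,I_m)\) and \(\Cov(g_i,g_j)=r_{ij}I_m\).

Write \(R=O\Lambda O^\top\), with \(O\) orthogonal and
\(\Lambda=\diag(\lambda_1,\ldots,\lambda_p)\), and set
\[
Z=GO\Lambda^{-1/2}.
\]
The rows of \(Z\) are independent \(N_p(0,I_p)\) vectors, so its columns
\(z_1,\ldots,z_p\) are independent \(N_m(0,I_m)\) vectors. They are almost
surely linearly independent because \(m\ge p\). Let \(\Rhat_0\) be the Gram
matrix of the unit vectors \(z_j/\|z_j\|\), and put
\[
f(x)=\frac{\|x\|^2}m-\log\|x\|^2,\qquad x\in\mathbb R^m\setminus\{0\}.
\]

\begin{lemma}[Exact decomposition]
\label{lem:decomposition}
Almost surely \(T=L+\Delta\), where
\[
L=\log|\Rhat_0|-b_{m,p}-\frac1m\sum_{j=1}^p(\lambda_j-1)\|z_j\|^2,
\qquad
\Delta=\sum_{i=1}^pf(g_i)-\sum_{j=1}^pf(z_j).
\]
Moreover, \(\Rhat_0,\|z_1\|,\ldots,\|z_p\|\) are mutually independent.
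\end{lemma}

\begin{proof}
Taking the determinant and the trace of
\(O^\top SO=\Lambda^{1/2}Z^\top Z\Lambda^{1/2}\) gives
\[
|S|=|R|\,|Z^\top Z|,
\qquad
\sum_i\|g_i\|^2=\sum_j\lambda_j\|z_j\|^2.
\]
Since \(|S|=|\Rhat|\prod_i\|g_i\|^2\) and
\(|Z^\top Z|=|\Rhat_0|\prod_j\|z_j\|^2\), the first identity says that
\[
\log|\Rhat|-\log|R|
=\log|\Rhat_0|+\sum_j\log\|z_j\|^2-\sum_i\log\|g_i\|^2.
\]
Substitute \(\log\|x\|^2=\|x\|^2/m-f(x)\) in both sums and apply the second
identity to obtain \(T=L+\Delta\). The independence holds because the \(z_j\)
are independent and the length of a standard Gaussian vector is independent of
its direction.
\end{proof}

\subsection{Two lower bounds for the null variance}

\begin{lemma}[Size of the null variance]
\label{lem:scale}
Let \(h_p=\sum_{i=2}^p1/i\). Then
\begin{equation}
v_{m,p}\ge\frac{p(p-1)}{m^2}
\qquad\text{and}\qquad
v_{m,p}\ge\frac{2h_p}{d^2}.
\label{eq:v-lower}
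\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:trigamma} and the substitution \(k=d+i-1\),
\[
v_{m,p}=\sum_{k=d}^{m-1}\int_{k/2}^{m/2}w(x)\dd x
\ge\sum_{k=d}^{m-1}\left(\frac2k-\frac2m\right)
=2\sum_{i=1}^{p-1}\frac{p-i}{(d+i-1)\,m}.
\]
The first bound follows from \(d+i-1\le m\). For the second, use
\(d+i-1\le di\) and \(m=d+p-1\le dp\), together with
\(\sum_{i=1}^{p-1}(1/i-1/p)=h_p\).
\end{proof}

\subsection{The uniform remainder}

\begin{lemma}[Remainder bound]
\label{lem:remainder}
We have \(\E(\Delta)=0\) and \(\E(\Delta^2)\le40\,s^2/\sqrt p\).
\end{lemma}

\begin{proof}
Let \(Q=\|g_1\|^2\sim\chi_m^2\), so \(\E(Q)=m\) and \(\Var(Q)=2m\).
Differentiating the first formula in \eqref{eq:chi} at \(t=0\) and \(t=1\)
gives \(\Var(\log Q)=\psi_1(m/2)\) and
\(\Cov(Q,\log Q)=m\{\psi(m/2+1)-\psi(m/2)\}=2\). Hence, by
\eqref{eq:trigamma},
\begin{equation}
\Var(f(g_1))=\frac2m-\frac4m+\psi_1\left(\frac m2\right)\le\frac4{m^2}.
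\label{eq:var-f}
\end{equation}
All the \(g_i\) and \(z_j\) have the same law, so \(\E(\Delta)=0\). By
Lemma~\ref{lem:covariance} and the independence of the \(z_j\),
\[
\E(\Delta^2)
\le2\Var\Bigl(\sum_if(g_i)\Bigr)+2\Var\Bigl(\sum_jf(z_j)\Bigr)
\le\frac8{m^2}\Bigl(\sqrt2\sum_{i,j}|r_{ij}|+p\Bigr)
\le\frac{20\,p\sqrt{p+a}}{m^2}.
\]
The last step uses \(p\le\sum_{i,j}|r_{ij}|\le p\sqrt{p+a}\), where the upper
bound comes from the Cauchy--Schwarz inequality and \eqref{eq:a}. On the other
hand, \eqref{eq:v-lower} and \(m\ge p\ge2\) give
\[
m^2s^2\ge p(p-1)+2ma\ge\tfrac12\,p(p+a).
\]
Therefore \(\E(\Delta^2)/s^2\le40/\sqrt{p+a}\le40/\sqrt p\).
\end{proof}

\subsection{The leading term, including the hard edge}

\begin{lemma}[Cumulant generating function of the leading term]
\label{lem:leading}
We have \(\E(L)=0\) and \(\Var(L)=s^2\). With
\(\varepsilon_p=\sqrt{2/h_p}\), every real \(t\) with \(\varepsilon_p|t|<1\)
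satisfies
\begin{equation}
\frac{t^2}{2(1+\varepsilon_p|t|)^3}
\le\log\E\bigl(e^{tL/s}\bigr)
\le\frac{t^2}{2(1-\varepsilon_p|t|)^3}.
\label{eq:sandwich}
\end{equation}
\end{lemma}

\begin{proof}
Put \(\kappa=\varepsilon_ps\) and \(c_j=2(\lambda_j-1)/m\). The second bound
in \eqref{eq:v-lower} gives \(\kappa^2\ge4/d^2\). Since \(h_p\le m\) and
\(s^2\ge2a/m\), we also have \(\kappa^2\ge4a/m^2\ge c_j^2\). Thus
\begin{equation}
\frac2d\le\kappa,
\qquad
\max_j|c_j|\le\kappa.
\label{eq:kappa}
\end{equation}
Let \(u\) be real with \(\kappa|u|<1\). Then \(|u|<d/2\) and \(|c_ju|<1\), so
\eqref{eq:chi} applies to all the expectations below.

By Gram--Schmidt, \(|Z^\top Z|\) is the product over \(j\) of the squared
distance from \(z_j\) to the span of \(z_1,\ldots,z_{j-1}\). Given those
vectors, this squared distance has law \(\chi^2_{m-j+1}\). Hence
\(\E(|Z^\top Z|^u)=\prod_{k=d}^m\E((\chi_k^2)^u)\). The factors in
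\(|Z^\top Z|=|\Rhat_0|\prod_j\|z_j\|^2\) are independent, so dividing by
\(\{\E((\chi_m^2)^u)\}^p\) gives \(\E(|\Rhat_0|^u)\). Using the same
independence once more, we obtain
\[
K(u):=\log\E\bigl(e^{uL}\bigr)
=-b_{m,p}u
+\sum_{k=d}^{m-1}\log\frac{\Gamma(k/2+u)\,\Gamma(m/2)}{\Gamma(k/2)\,\Gamma(m/2+u)}
-\frac m2\sum_{j=1}^p\log(1+c_ju).
\]
We have \(K(0)=0\), and \(K'(0)=0\) by the definition of \(b_{m,p}\) and
\(\sum_jc_j=0\). Differentiating twice and using the series for \(w\),
\begin{equation}
K''(u)
=\sum_{k=d}^{m-1}\int_{k/2}^{m/2}\sum_{\ell=0}^\infty
\frac2{(x+\ell+u)^3}\dd x
+\frac2m\sum_{j=1}^p\frac{(\lambda_j-1)^2}{(1+c_ju)^2}.
\label{eq:K2}
\end{equation}
In particular \(K''(0)=v_{m,p}+2a/m=s^2\), which proves the claims about the
mean and variance.

Every term in \eqref{eq:K2} is nonnegative, and \(x+\ell\ge d/2\) throughout.
By \eqref{eq:kappa}, both \((x+\ell+u)/(x+\ell)\) and \(1+c_ju\) lie between
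\(1-\kappa|u|\) and \(1+\kappa|u|\). Comparing each term with its value at
\(u=0\) yields
\[
\frac{s^2}{(1+\kappa|u|)^3}\le K''(u)\le\frac{s^2}{(1-\kappa|u|)^3}.
\]
Finally, Taylor's formula gives \(K(t/s)=t^2K''(u)/(2s^2)\) for some \(u\)
between \(0\) and \(t/s\). For this \(u\) we have
\(\kappa|u|\le\varepsilon_p|t|\), and \eqref{eq:sandwich} follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As \(p\to\infty\), the harmonic sum \(h_p\) diverges, so
\(\varepsilon_p\to0\). By \eqref{eq:sandwich},
\(\E(e^{tL/s})\to e^{t^2/2}\) for every real \(t\), and the continuity theorem
gives \(L/s\Rightarrow N(0,1)\). By Lemma~\ref{lem:remainder},
\(\Delta/s\to0\) in \(L^2\). Since \(T=L+\Delta\), Slutsky's theorem gives
\(T/s\Rightarrow N(0,1)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Both \(L\) and \(\Delta\) are centered, and \(\Var(L)=s^2\). The triangle
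inequality in \(L^2\) gives
\(|\sqrt{\Var(T)}-s|\le\sqrt{\E(\Delta^2)}\le7p^{-1/4}s\).
\end{proof}

\section{Scope and discussion}
\label{sec:discussion}

The bounds in Lemmas~\ref{lem:remainder} and~\ref{lem:leading} hold for every
\(m\ge p\ge2\) and every positive definite \(R\), and after standardization
they depend only on \(p\). For this reason the proof needs no case analysis
and no subsequences. The only control on individual eigenvalues is
\(|\lambda_j-1|\le\sqrt a\), and \(a\) is already part of the normalization.

The elementary covariance inequality loses some precision. It bounds the
relative mean square of the remainder by \(O(p^{-1/2})\), whereas the Hermite
expansion in \citet{Zhao2026a} gives \(O(p^{-1})\). This has no effect on the
limit theorem. We have not reproved the exact variance series of that paper,
its comparison with the normalization of \citet{JiangQi2015}, or the rates in
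\citet{Zhao2026b}. Like the original proof, ours relies on Gaussianity, which
makes the principal component scores independent and separates their lengths
from their directions.

\end{document}
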